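\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage{amsthm,amsfonts,amsmath,amssymb}

\newcommand{\D}{\mathbb{D}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ex}{\mathcal{E}}
\newcommand{\Lq}{\mathcal{L}^q}
\newcommand{\Aq}{\mathcal{A}^q}
\newcommand{\Real}{\operatorname{Re}}
\newcommand{\Imag}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]

\begin{document}

\title{The M\"untz--Sz\'asz problem for complex exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Sz\'asz says that the exponentials $e^{-\lambda t}$, with $\lambda$ running through a sequence in the right half-plane, span $L^2(0,\infty)$ exactly when $\sum \Real\lambda/(1+|\lambda|^2)=\infty$. The M\"untz--Sz\'asz problem asks for a necessary and sufficient condition in $L^p(0,\infty)$, $p\neq2$, and in the uniform norm. Such a condition is given here for all $1\le p\le\infty$ and all sequences tending to infinity. The part of Sz\'asz's series that comes from exponents near the imaginary axis must be replaced by $\sum_k\log(1+\tau_k)/(1+k^2)$, where $\tau_k$ is the best constant in a Tur\'an power sum inequality for the finitely many exponents near $ik$. These constants cannot be dispensed with. For $2<p<\infty$, an explicit criterion follows for almost every bounded vertical perturbation of a given sequence. It is also shown that the exponents $n^{-\alpha}+i\log n$ yield a complete system if and only if $\alpha<\max(1,p/2)$. The main tool is a procedure for cutting out the zeros of a Laplace transform in a rectangle and gluing such pieces together with control of the norm.
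\end{abstract}

\maketitle

\section{Introduction and statement of main results}

In 1916, Sz\'asz \cite{Sz} extended M\"untz's approximation theorem \cite{Mu} to complex exponents and obtained a definitive result for approximation in the mean square. For uniform approximation, he was left with a gap between a necessary and a sufficient condition. The purpose of this paper is to close that gap for sequences tending to infinity, both in the uniform norm and in every $L^p$ norm. We will see that the answer is local in nature, and that it involves arithmetic properties of the exponents which play no role when $p=2$.

Let $\Lambda$ be a sequence of distinct points in the half-plane
\[ \C_+:=\{z=x+iy:\ x>0\}, \]
and set $\Ex(\Lambda):=\{e^{-\lambda t}:\lambda\in\Lambda\}$. We write $X_p:=L^p(0,\infty)$ for $1\le p<\infty$ and $X_\infty:=C_0[0,\infty)$, and $q$ will always be the exponent conjugate to $p$. The system $\Ex(\Lambda)$ is complete in $X_p$ if its linear span is dense. Via the substitution $u=e^{-t}$, this amounts to completeness of the powers $u^{\lambda-1/p}$ in $L^p(0,1)$, or of $1$ and the powers $u^\lambda$ in $C[0,1]$ when $p=\infty$. In this notation, Sz\'asz proved the following.

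\begin{theorem}[Sz\'asz's theorem]\label{szasz}
The system $\Ex(\Lambda)$ is complete in $X_2$ if and only if the series
\begin{equation}\label{S} \sum_{\lambda\in\Lambda}\frac{\Real\lambda}{1+|\lambda|^2} \end{equation}
diverges. For completeness in $X_\infty$, the divergence of \eqref{S} is sufficient, and the divergence of $\sum(1+\Real\lambda)/(1+|\lambda|^2)$ is necessary.
\end{theorem}

For real exponents, the series \eqref{S} decides the matter for every $p$ \cite{BE,Op}. For complex exponents, its divergence is sufficient when $p\ge2$ and necessary when $p\le2$. The converse implications were studied by Siegel \cite{Si}, Levinson \cite{Le}, Ladygin \cite{La}, and Sedletskii \cite{Sed1,Sed2}. They found restrictions on $\Lambda$ under which Sz\'asz's criterion persists, along with examples showing that some restriction is needed. As far as we know, no necessary and sufficient condition has been found for any $p\neq2$, even for sequences tending to infinity.

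Our condition is expressed in terms of power sums. For a set $A$ in $\C_+$, let $\tau_p(A)$ be the least $\tau$ in $[0,\infty]$ such that
\begin{equation}\label{turan}
|g(0)|\le\tau\,\big\|(g(\nu))_{\nu=1}^\infty\big\|_{\ell^p}\quad\text{for all finite sums}\quad g(\nu)=\sum_{\lambda\in A}b_\lambda e^{-\lambda\nu}.
\end{equation}
Inequalities of this kind are the subject of Tur\'an's book \cite{Tu}, and we call $\tau_p(A)$ the Tur\'an constant of $A$. The constant $\tau_\infty$ is also familiar from Sch\"affer's problem on norms of inverse matrices \cite{Sc,GMP,Qu}. We distribute the exponents near the imaginary axis into the overlapping boxes
\[ \Lambda_k:=\{\lambda\in\Lambda:\ \Real\lambda<1,\ |\Imag\lambda-k|<1\},\qquad k\in\Z. \]

\begin{theorem}\label{main}
Let $1\le p\le\infty$. The system $\Ex(\Lambda)$ is complete in $X_p$ if and only if
\begin{equation}\label{crit}
\sum_{\lambda\in\Lambda,\ \Real\lambda\ge1}\frac{\Real\lambda}{|\lambda|^2}+\sum_{k\in\Z}\frac{\log\big(1+\tau_p(\Lambda_k)\big)}{1+k^2}=\infty.
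\end{equation}
\end{theorem}

When $\Lambda$ tends to infinity, every $\Lambda_k$ is finite, and $\tau_p(\Lambda_k)$ is the value of a finite-dimensional convex problem. The theorem is then a criterion of the same type as Wiener's in potential theory. It is valid for all other sequences as well, but if $\Lambda$ has a limit point on the imaginary axis, then it only reduces the question to a problem in the disc; see Section~\ref{remarks}.

To compare \eqref{crit} with \eqref{S}, we set $S(A):=\sum_{\lambda\in A}\Real\lambda$. We have $1+\tau_2(\Lambda_k)^2=e^{2S(\Lambda_k)}$, so for $p=2$ we are back at Sz\'asz's criterion. For every $p$, the difference between $\log(1+\tau_p(\Lambda_k))$ and $S(\Lambda_k)$ is at most logarithmic in the number of points of $\Lambda_k$ (Lemma~\ref{upper} below). This gives at once a result of the type considered in \cite{Si,Le,La}.

\begin{corollary}\label{cor}
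If $\sum_k\log(1+\#\Lambda_k)/(1+k^2)<\infty$, then for every $1\le p\le\infty$ the system $\Ex(\Lambda)$ is complete in $X_p$ if and only if \eqref{S} diverges.
\end{corollary}

We ask next what can be said when $p>2$ and the imaginary parts of the exponents are known only up to a bounded error. For $\Lambda=(\lambda_n)$ and a sequence $\theta=(\theta_n)$ in $[-2,2]$, let $\Lambda^\theta$ be the set of the points $\lambda_n+i\theta_n$. The phrase ``almost every $\theta$'' will refer to independent and uniformly distributed $\theta_n$. If $A$ is a finite set in the strip $0<x<1$, with $n_l$ points satisfying $2^{-l}\le x<2^{1-l}$, we put
\[ w_p(A):=\sum_{l\ge1}\big(2^{-2l/p}n_l\big)^{q/2}\quad(2<p<\infty),\qquad w_\infty(A):=\#A. \]

\begin{theorem}\label{random}
Let $2<p\le\infty$, and assume that $\Lambda$ tends to infinity and that \eqref{S} converges.
\begin{itemize}
\item[(a)] There is a $\theta$ for which $\Ex(\Lambda^\theta)$ is incomplete in $X_p$.
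\item[(b)] If $\sum_k\log(1+w_p(\Lambda_k))/(1+k^2)$ converges, then $\Ex(\Lambda^\theta)$ is incomplete in $X_p$ for every $\theta$.
\item[(c)] If the series in (b) diverges and $p<\infty$, then $\Ex(\Lambda^\theta)$ is complete in $X_p$ for almost every $\theta$. The same holds for $p=\infty$, provided that $\Real\lambda\ge\exp(-e^{\sqrt{|\lambda|}})$ for all but finitely many $\lambda$ in $\Lambda$.
\end{itemize}
\end{theorem}

If \eqref{S} diverges, then all the systems $\Ex(\Lambda^\theta)$ are complete. For $2<p<\infty$, we therefore know exactly when the approximate position of the exponents decides completeness. In the remaining cases, one has to estimate power sums. The following natural example, which just fails the hypothesis of Corollary~\ref{cor}, leads to partial sums of the Riemann zeta function.

\begin{theorem}\label{zeta}
Let $\alpha>0$ and $\lambda_n=n^{-\alpha}+i\log n$ for $n\ge2$. Then $\Ex(\Lambda)$ is complete in $X_p$ if and only if $\alpha<\max(1,p/2)$.
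\end{theorem}

In particular, the exponents $n^{-2}+i\log n$ give a complete system in the uniform norm. We will see that a vertical perturbation of size $O(1/n)$ destroys this property.

The difficulty in Theorem~\ref{main} is that Laplace transforms of $L^q$ functions cannot be freely multiplied or divided by Blaschke products when $q\neq2$. The Tur\'an constants provide, for each $k$, a Dirichlet series $\sum a_\nu e^{-\nu z}$ vanishing on $\Lambda_k$, but these series are unrelated and have many superfluous zeros. Seip \cite{Se} and, in quantitative form, Queff\'elec and Seip \cite[Section 5]{QS} transferred data in a rectangle from Laplace integrals to Dirichlet series by means of a cut-off corrected by a Cauchy integral. Their correction is additive and uses a Blaschke product. We will apply such a correction to the logarithm of the function instead. The singularities created in this way will be absorbed by an outer function with flat zeros, a device that goes back to Carleson \cite{Ca}.

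The paper is organized as follows. Section~\ref{prelim} contains the dual formulations and introduces a norm that applies to both integrals and series. The cutting and gluing lemmas are established in Section~\ref{cutglue}, and Theorem~\ref{main} is deduced from them in Section~\ref{proofmain}. Section~\ref{estimates} gives upper and lower bounds for Tur\'an constants, which are used in Sections~\ref{proofrandom} and \ref{proofzeta} to prove Theorems~\ref{random} and \ref{zeta}. In Section~\ref{remarks}, we explain why the Tur\'an constants cannot be avoided and what remains open.

We write $U\ll V$ or $V\gg U$ if $U\le CV$ for a constant $C$, and $U\asymp V$ if both $U\ll V$ and $V\ll U$.

\section{Preliminaries}\label{prelim}

\subsection{Duality}
Let $\Lq$ be the space of Laplace transforms
\[ G(z)=\int_0^\infty g(t)e^{-zt}\,dt,\qquad g\in L^q(0,\infty),\quad z\in\C_+. \]
By the Hahn--Banach theorem, $\Ex(\Lambda)$ is incomplete in $X_p$ if and only if some nontrivial function in $\Lq$ vanishes on $\Lambda$. (When $p=\infty$, one first obtains the transform of a finite measure and then divides by $1+z$.) The same theorem, applied in $\ell^p$ or in $c_0$, gives
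\begin{equation}\label{dual}
\tau_p(A)=\min\Big\{\|(a_\nu)_{\nu=1}^\infty\|_{\ell^q}:\ 1+\sum_{\nu\ge1}a_\nu e^{-\nu\lambda}=0\ \text{ for all }\lambda\in A\Big\},
\end{equation}
where the minimum of the empty set is $\infty$. It is clear from \eqref{turan} that $\tau_p(A)$ increases with $p$ and with $A$, and that it is invariant under vertical translations of $A$.

\subsection{A local version of $\Lq$}
We use the notation
\[ \check h(t):=\frac1{2\pi}\int_\RR h(y)e^{ity}\,dy,\qquad G_x(y):=G(x+iy). \]
By a test function we mean a function $m$ in $C^2(\RR)$ that is supported on some interval of length $8$ and satisfies $|m''|\le1$. For such a function,
\begin{equation}\label{decay} |\check m(t)|\ll(1+t^2)^{-1}. \end{equation}
If $G$ is analytic in $\C_+$, we let $\|G\|$ be the least $K$ such that $|G(z)|\le K(1+1/x)$ in $\C_+$ and
\[ \|(mG_x)^\vee\|_{L^q(\RR)}\le K\quad\text{for all test functions $m$ and all }0<x\le1/10. \]
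The space of those $G$ for which $\|G\|<\infty$ is denoted by $\Aq$. The norm is invariant under vertical translations, and by Fatou's lemma a bound $\|G\|\le K$ is preserved under locally uniform convergence.

\begin{lemma}\label{local}
\begin{itemize}
\item[(a)] We have $\Lq\subset\Aq$.
\item[(b)] If $F$ is in $\Aq$ and $Q$ is analytic in $\C_+$ with $|Q|+|Q'|+|Q''|\ll(1+|z|)^{-2}$, then $QF$ is in $\Lq$.
\item[(c)] If $f(w)=\sum_{\nu\ge0}a_\nu w^\nu$ is analytic in the unit disc $\D$ and $F(z)=f(e^{-z})$, then $\|F\|\asymp\|(a_\nu)\|_{\ell^q}$, with absolute constants.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) follows from H\"older's inequality and from \eqref{decay}, because $(mG_x)^\vee$ is the convolution of $\check m$ and $g(t)e^{-xt}$.

In part (b), Cauchy's theorem shows that $g(t):=e^{xt}(Q_xF_x)^\vee(t)$ does not depend on $x>0$. Letting $x\to\infty$, we see that $g(t)=0$ for $t<0$. A partition of unity allows us to write $Q_x=\sum_kc_km_k$ with test functions $m_k$ and $|c_k|\ll(1+k^2)^{-1}$. Hence the $L^q$ norm of $g(t)e^{-xt}$ stays bounded as $x\to0$. Thus $g$ is in $L^q$, and its Laplace transform is $QF$.

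In part (c), the upper bound for $\|F\|$ follows from $|F(z)|\le(1+1/x)\sup_\nu|a_\nu|$ and
\[ (mF_x)^\vee(t)=\sum_\nu a_\nu e^{-\nu x}\check m(t-\nu), \]
combined with \eqref{decay} and Schur's test. For the lower bound, we fix a multiple $m$ of a test function such that $\sum_jm(y+2\pi j)\equiv1$, and a compactly supported $C^2$ function $m_1$ equal to $1$ on the support of $m$. Then
\[ a_\nu e^{-\nu x}=(mF_x)^\vee(\nu)=\int_\RR\check m_1(\nu-t)\,(mF_x)^\vee(t)\,dt. \]
We apply Schur's test again and let $x\to0$.
\end{proof}

\section{Cutting and gluing}\label{cutglue}

All constants in this section are absolute. Given $\omega\ge1$, we say that $G$ is $\omega$-admissible if
\[ \|G\|\le1\quad\text{and}\quad\max_{|y|\le1}|G(3+iy)|\ge e^{-\omega}. \]

\subsection{Where to cut}
An admissible function need not belong to the Nevanlinna class. Its logarithm can nevertheless be controlled along most horizontal segments.

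\begin{lemma}\label{logder}
If $G$ is $\omega$-admissible, then
\[ \int_{-2}^2\int_0^2x^{1/4}\left|\frac{G'(x+iy)}{G(x+iy)}\right|dx\,dy\ll\omega. \]
\end{lemma}

\begin{proof}
For $0<\varepsilon\le1/2$, the function $H(z):=\varepsilon G(z+\varepsilon)/2$ is bounded by $1$ in $\C_+$. By the canonical factorization \cite[Chapter II]{Ga},
\[ -\log|H(z)|=\sum_{H(\zeta)=0}\log\left|\frac{z+\overline\zeta}{z-\zeta}\right|+\int_\RR\frac{x\,d\mu(s)}{|z-is|^2}+\beta x \]
with $\mu\ge0$ and $\beta\ge0$. Evaluating this at a suitable point $3-\varepsilon+iy$ with $|y|\le1$, we get
\[ \sum_\zeta\frac{\Real\zeta}{1+|\zeta|^2}+\int_\RR\frac{d\mu(s)}{1+s^2}+\beta\ll\omega+\log\frac1\varepsilon. \]
Differentiation gives
\[ \left|\frac{H'(z)}{H(z)}\right|\le\sum_\zeta\frac{2\Real\zeta}{|z-\zeta||z+\overline\zeta|}+\int_\RR\frac{d\mu(s)}{|z-is|^2}+\beta. \]
Whenever $\Real\zeta\ge0$, the integral of $|z-\zeta|^{-1}|z+\overline\zeta|^{-1}$ over $(\varepsilon,3\varepsilon)\times(-2,2)$ is $\ll(1+|\zeta|^2)^{-1}$. This is obvious for $|\zeta|\ge5$. For other $\zeta$, we use that $|z+\overline\zeta|\ge\varepsilon$ when $|z-\zeta|<\varepsilon$, and that $|z+\overline\zeta|\ge|z-\zeta|\ge\max(\varepsilon,|y-\Imag\zeta|)$ otherwise. Consequently, the integral of $|G'/G|$ over $(2\varepsilon,4\varepsilon)\times(-2,2)$ is $\ll\omega+\log(1/\varepsilon)$. It remains to multiply by $\varepsilon^{1/4}$ and sum over $\varepsilon=2^{-j}$, $j\ge1$.
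\end{proof}

We call a number $a$ in $[-2,2]$ regular for the $\omega$-admissible function $G$ if
\[ \int_0^2x^{1/4}\left|\frac{G'(x+ia)}{G(x+ia)}\right|dx\le C_0\omega. \]
By Lemma~\ref{logder}, we may fix $C_0$ so that the numbers which fail to be regular always form a set of measure less than $1/4$.

\subsection{The cutting lemma}
The next lemma produces a function which has the zeros of $G$ in a rectangle, has no other zeros, and is close to $1$ far from the rectangle.

\begin{lemma}\label{cut}
There is an absolute constant $\kappa>0$ with the following property. Let $G$ be $\omega$-admissible, let $a\le-1/4$ and $b\ge1/4$ be regular for $G$, and set
\[ \rho=\rho(z):=\min(1,|z-ia|,|z-ib|). \]
Then there are a rectangle $R=(0,c)\times(a,b)$ with $1\le c\le2$, a function $F$ analytic in $\C_+$, and a function $W$ analytic in $\C_+\setminus\partial R$, such that $G$ has no zeros on $\C_+\cap\partial R$,
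\[ F=Ge^{-W}\ \text{ in }R,\qquad F=e^{-W}\ \text{ in }\C_+\setminus\overline R, \]
and the following estimates hold in $\C_+$.
\begin{itemize}
\item[(a)] $|F|\le\exp(1-\rho^{-1/2})$ outside $R$, and $|F|\le(1+1/x)\exp(1-\rho^{-1/2})$ in $R$.
\item[(b)] If $x\le\rho/4$, then $\Real W\ge\rho^{-1/2}-1$ and $\rho|W'|+\rho^2|W''|\ll\Real W$.
\item[(c)] If $|z|\ge5$, then $W(z)=2\kappa\omega/z+O(\omega|z|^{-2})$.
\end{itemize}
\end{lemma}

\begin{proof}
By Lemma~\ref{logder}, we can choose $c$ in $[1,2]$ so that the integral of $|G'/G|$ over the segment $[c-2i,c+2i]$ is $\ll\omega$. Let $\Gamma:=\C_+\cap\partial R$, oriented counterclockwise. Since $G'/G$ is locally integrable along $\Gamma$, the function $G$ has no zeros there.

We have $|G|\le2$ for $x\ge c$, so the two-constants theorem yields a point $\zeta_0=c+iy_0$ with $|y_0|\le1/4$ and $|\log|G(\zeta_0)||\ll\omega$. Let $L$ be the continuous branch of $\log G$ on $\Gamma$ that takes the principal value at $\zeta_0$. Integrating $G'/G$ from $\zeta_0$, we obtain
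\begin{equation}\label{Lbound} |L(\zeta)|\ll\omega(\Real\zeta)^{-1/4},\qquad\zeta\in\Gamma. \end{equation}
We may therefore define
\[ V(z):=\frac1{2\pi i}\int_\Gamma\frac{\zeta+1}{z+1}\,\frac{L(\zeta)}{\zeta-z}\,d\zeta,\qquad z\notin\overline\Gamma\cup\{-1\}. \]
Near each point of $\Gamma$, the function $L$ extends to an analytic logarithm of $G$. A deformation of the contour shows that $V$ can be continued across $\Gamma$ from either side, and that the inner branch minus the outer branch equals $L$. Hence the function $\Phi$ given by $Ge^{-V}$ in $R$ and by $e^{-V}$ outside $\overline R$ extends analytically to $\C_+$.

To damp $\Phi$ at the points $ia$ and $ib$, we introduce
\[ \psi(z):=z^{-1/2}(z+1)^{-1/2},\qquad\Psi(z):=\psi(z-ia)+\psi(z-ib),\qquad h:=\Real\Psi. \]
In $\C_+$, the concavity of the cosine on $[-\pi/2,\pi/2]$ gives $\Real\psi\ge|\psi|/(2|z+1|)$, and we have $|z\psi'|+|z^2\psi''|\ll|\psi|$. It follows that
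\begin{equation}\label{hbound}
\rho|\Psi'|+\rho^2|\Psi''|\ll h,\qquad h\gg\rho^{-1/2}\ \text{ if }|z|\le6,\qquad h\gg|z|^{-2}\ \text{ if }|z|\ge6.
\end{equation}

For $z$ in $\C_+$, let $D$ be the disc with center $z$ and radius $\rho/2$. We claim that
\begin{equation}\label{mean} \frac1{|D|}\iint_D|V|\ll\omega h(z). \end{equation}
For $|z|\ge6$, this follows from the bound $|V(z)|\ll\omega|z|^{-2}$, which is valid for $|z|\ge5$. Suppose then that $|z|\le6$. For $\zeta$ in $\Gamma$, the mean value over $D$ of the reciprocal distance to $\zeta$ is $\ll(\rho+|\zeta-z|)^{-1}$. Moreover, $\Real\zeta\le2\rho+|\zeta-z|$, because either $\rho=1$ or $x\le\rho$. By \eqref{Lbound}, the left-hand side of \eqref{mean} is thus
\[ \ll\omega\int_\Gamma\frac{(\Real\zeta)^{-1/4}}{\rho+\Real\zeta}\,|d\zeta|\ll\omega\rho^{-1/4}, \]
and the claim follows from \eqref{hbound}.

We use \eqref{mean} in two ways. If $x\le\rho/4$, then $D$ does not meet $\overline\Gamma$, and Cauchy's estimates give
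\begin{equation}\label{case1} |V(z)|+\rho|V'(z)|+\rho^2|V''(z)|\le C_1\omega h(z). \end{equation}
If $x>\rho/4$, then the disc with center $z$ and radius $\rho/8$ lies in $\C_+$, and it meets $R$ only if $|z|\le6$. On this disc $|G|\le1+8/\rho$, so the subharmonicity of $\log|\Phi|$ gives
\begin{equation}\label{case2} \log|\Phi(z)|\le C_1\omega h(z). \end{equation}
We now fix $\kappa\ge2C_1$ so large that $\kappa h/2\ge\rho^{-1/2}-1$ in $\C_+$, and we set
\[ W:=V+\kappa\omega\Psi,\qquad F:=\Phi e^{-\kappa\omega\Psi}. \]
By \eqref{case1}, we have $\Real W\ge\kappa\omega h/2$ when $x\le\rho/4$. By \eqref{case2}, we have $\log|F|\le-\kappa\omega h/2$ when $x>\rho/4$. These two inequalities yield (a). The first of them, together with \eqref{hbound} and \eqref{case1}, yields (b). Finally, (c) holds because $\Psi(z)=2/z+O(|z|^{-2})$ for $|z|\ge5$.
\end{proof}

\subsection{The gluing lemma}
A vertical translate of a function $F$ from Lemma~\ref{cut} will be called a piece. The associated objects $G$, $R$, $W$, and $\rho$ are translated along with it. Although $\Aq$ is in general not an algebra, pieces can be multiplied.

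\begin{lemma}\label{glue}
If $F_1,\dots,F_n$ are pieces whose rectangles are pairwise disjoint, then $\|F_1\cdots F_n\|\ll1$.
\end{lemma}

\begin{proof}
Set $\Pi:=F_1\cdots F_n$, $W:=\sum_jW_j$, and $\rho:=\min_j\rho_j$. Since a point lies in at most one of the rectangles, part (a) of Lemma~\ref{cut} gives
\begin{equation}\label{Pi} |\Pi(z)|\le(1+1/x)\exp(1-\rho^{-1/2})\le1+1/x. \end{equation}
Let $P$ be the set of endpoints of the intervals $(a_j,b_j)$. These intervals are disjoint and have length at least $1/2$, so an interval of length $8$ contains a bounded number of points of $P$. We fix a test function $m$ and $0<x\le1/10$. We choose a smooth function $\eta$ such that $\eta(y)=1$ when $\dist(y,P)\le4x$, $\eta(y)=0$ when $\dist(y,P)\ge8x$, and $|\eta^{(j)}|\ll x^{-j}$ for $j=0,1,2$.

If $\dist(y,P)\le8x$, then $\rho\le10x$ on the disc with center $x+iy$ and radius $x/2$. By \eqref{Pi} and Cauchy's estimates, $\Pi_x$ and its first two derivatives are then $O(x^2)$ at $y$. Hence $\eta m\Pi_x$ is a bounded multiple of a test function, and $\|(\eta m\Pi_x)^\vee\|_{L^q}\ll1$ by \eqref{decay}.

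If $\dist(y,P)\ge4x$, then $x\le\rho_j(x+iy)/4$ for every $j$. Adding the estimates in part (b) of Lemma~\ref{cut}, we find that $\rho|W'|+\rho^2|W''|\ll\Real W$ and $\Real W\ge\rho^{-1/2}-1$. Therefore $e^{-W}$ and its first two derivatives are bounded by a constant times
\[ \rho^{-2}e^{-\Real W/2}\ll\rho^2. \]
Since $\rho\le9x$ on the support of $\eta'$, it follows that
\[ m_J:=\mathbf 1_J\,(1-\eta)\,m\,e^{-W_x} \]
is a bounded multiple of a test function for each component $J$ of $\RR\setminus P$. On $J$, the function $(1-\eta)m\Pi_x$ equals $m_J(G_j)_x$ if $J$ is one of the intervals $(a_j,b_j)$, and it equals $m_J$ otherwise. We have $\|G_j\|\le1$, and only a bounded number of components meet the support of $m$. Thus $\|((1-\eta)m\Pi_x)^\vee\|_{L^q}\ll1$.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{proofmain}

Throughout this section, $\tau_k:=\tau_p(\Lambda_k)$.

\subsection{Convergence implies incompleteness}
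Assume that both series in \eqref{crit} converge. By \eqref{dual}, there is for each $k$ a power series $f_k$ with $f_k(0)=1$ and coefficients of $\ell^q$ norm at most $1+\tau_k$, such that $f_k(e^{-z})$ vanishes on $\Lambda_k-ik$. By part (c) of Lemma~\ref{local}, the function
\[ G_k(z):=c_0(1+\tau_k)^{-1}f_k(e^{-z}) \]
satisfies $\|G_k\|\le1$ for a suitable absolute constant $c_0>0$. The mean value of $\log|G_k(3+iy)|$ over $[-\pi,\pi]$ is at least $\log(c_0/(1+\tau_k))$, and $|G_k(3+iy)|\le2$. Hence $G_k$ is $\omega_k$-admissible for some $\omega_k\ll1+\log(1+\tau_k)$. In particular,
\begin{equation}\label{omega} \sum_k\frac{\omega_k}{1+k^2}<\infty. \end{equation}

For each $k$, we can find $y_k$ in $[k+1/4,k+3/4]$ such that $y_k-k$ is regular for $G_k$ and $y_k-k-1$ is regular for $G_{k+1}$. Let $F_k$ and $W_k$ be obtained by applying Lemma~\ref{cut} to $G_k$ with $a=y_{k-1}-k$ and $b=y_k-k$. For $z$ in a fixed compact subset of $\C_+$ and large $|k|$, part (c) of that lemma gives
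\[ W_k(z-ik)=2i\kappa\omega_k/k+O(\omega_k/k^2). \]
In view of \eqref{omega}, the product
\[ \Pi(z):=F_0(z)\prod_{k\neq0}e^{2i\kappa\omega_k/k}F_k(z-ik) \]
converges locally uniformly to a nontrivial function. The rectangles $(0,c_k)\times(y_{k-1},y_k)$ of the factors are disjoint, so $\Pi$ is in $\Aq$ by Lemma~\ref{glue}.

If $\lambda$ is in $\Lambda$ and $\Real\lambda<1$, then $y_{k-1}\le\Imag\lambda\le y_k$ for some $k$. Thus $\lambda$ belongs to $\Lambda_k$ and is a zero of $G_k(z-ik)$. It cannot lie on the boundary of the $k$th rectangle, so it lies in its interior, and $\Pi(\lambda)=0$.

The remaining points of $\Lambda$ satisfy the Blaschke condition. Let $B$ be their Blaschke product in $\C_+$. For these points, $|z+\overline\lambda|\ge1$ and hence $|\lambda|\le(1+|z|)|z+\overline\lambda|$. Therefore
\[ |B'(z)|\le\sum_{\Real\lambda\ge1}\frac{2\Real\lambda}{|z+\overline\lambda|^2}\ll(1+|z|)^2, \]
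and in the same way $|B''(z)|\ll(1+|z|)^4$. By part (b) of Lemma~\ref{local}, the function $(1+z)^{-6}B\Pi$ belongs to $\Lq$. It is nontrivial and vanishes on $\Lambda$, so $\Ex(\Lambda)$ is incomplete in $X_p$.

\subsection{Incompleteness implies convergence}
Let $G$ be a nontrivial function in $\Lq$ that vanishes on $\Lambda$. By part (a) of Lemma~\ref{local}, we may assume that $\|G\|\le1$. Since $G$ is bounded for $x>1/2$, the Blaschke condition in that half-plane shows that the first series in \eqref{crit} converges. For the same reason, $\log|G(3+iy)|$ is integrable with respect to $(1+y^2)^{-1}dy$. The numbers
\[ \omega_k:=1+\frac12\int_{k-1}^{k+1}\big|\log|G(3+iy)|\big|\,dy \]
therefore satisfy \eqref{omega}, and $G(z+ik)$ is $\omega_k$-admissible. It will suffice to prove that
\begin{equation}\label{goal} \tau_k\ll e^{\kappa\omega_k}. \end{equation}

We apply Lemma~\ref{cut} to $G(z+ik)$ with regular numbers $a\le-1$ and $b\ge1$. The resulting function $F$ vanishes on $\Lambda_k-ik$. By part (c) of that lemma, the limit
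\[ \Pi(z):=\lim_{n\to\infty}\prod_{|j|\le n}F(z-2\pi ij) \]
exists locally uniformly and has period $2\pi i$. The rectangles of the factors are disjoint because $b-a\le4$, and so $\|\Pi\|\ll1$ by Lemma~\ref{glue}. Hence $\Pi(z)=f(e^{-z})$ with $f$ analytic in $\D$, and the Taylor coefficients of $f$ have $\ell^q$ norm $\ll1$ by part (c) of Lemma~\ref{local}. For $x\ge5$, we have
\[ \lim_{n\to\infty}\sum_{|j|\le n}W(x-2\pi ij)=\kappa\omega_k\coth(x/2)+O(\omega_k/x). \]
Letting $x\to\infty$, we find that $f(0)=e^{-\kappa\omega_k}$. We obtain \eqref{goal} by using $f/f(0)$ in \eqref{dual}. This completes the proof of Theorem~\ref{main}.

\section{Estimates for Tur\'an constants}\label{estimates}

In this section, $A$ consists of $n\ge1$ points $\lambda_j=\delta_j+iy_j$ with $0<\delta_j<1$ and $|y_j|<1$. We write $z_j:=e^{-\lambda_j}$ and $S:=S(A)$.

\subsection{Estimates from Blaschke products}
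The upper bound in part (a) below is essentially Sch\"affer's theorem \cite{Sc}, in the form given to it in \cite{GMP}, and the proof by dilation is Nikolski's \cite{Ni}. Part (b) is a relative of the Shapiro--Shields condition for zeros in Dirichlet-type spaces \cite{SS}.

\begin{lemma}\label{upper}
\begin{itemize}
\item[(a)] We have $1+\tau_2(A)^2=e^{2S}$ and, for every $p$,
\[ (en)^{-1}e^S\le1+\tau_p(A)\le\sqrt{e(n+1)}\,e^S. \]
\item[(b)] If $2<p<\infty$, then $\tau_p(A)\ll e^{2S}w_p(A)^{1/q}$, with a constant depending only on $p$.
\item[(c)] If $M$ is a positive integer and the $y_j$ differ by multiples of $2\pi/M$, then $\tau_\infty(A)\ll e^{2MS}$.
\end{itemize}
\end{lemma}

\begin{proof}
We use \eqref{dual} throughout. For $p=2$, the extremal function is $B/B(0)$, where $B$ is the Blaschke product in $\D$ with zeros $z_j$, and this gives the identity in (a). Jensen's formula on the circle of radius $e^{-1/n}$, applied to an extremal function for $p=1$, gives $S-1\le\log(1+n\tau_1(A))$ and hence the lower bound. For the upper bound, let $r^2=n/(n+1)$ and let $B$ have the zeros $rz_j$. By the Cauchy--Schwarz inequality, the coefficients of $B(rw)/B(0)$ have $\ell^1$ norm at most $(1-r^2)^{-1/2}r^{-n}e^S\le\sqrt{e(n+1)}\,e^S$.

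To prove (b), we set $r_l:=\exp(-2^{-l})$ and let $B_l$ be the Blaschke product whose zeros are the $n_l$ points $r_lz_j$ with $2^{-l}\le\delta_j<2^{1-l}$. Then $|B_l(0)|=e^{-s_l}$, where $s_l\le3n_l2^{-l}$ and $\sum_ls_l\le2S$. We put $f_l(w):=B_l(r_lw)/B_l(0)$ and
\[ f:=\prod_lf_l=1+\sum_lg_l,\qquad g_l:=(f_l-1)\prod_{m<l}f_m. \]
Then $f(0)=1$ and $f(z_j)=0$ for every $j$. The $H^2$ norm of $f_l(w/r_l)-1$ is $(e^{2s_l}-1)^{1/2}\le e^{s_l}\sqrt{2s_l}$, and $|f_m(w/r_l)|\le e^{s_m}$ in $\D$ for $m<l$. Hence $g_l(w/r_l)$ has $H^2$ norm $\ll e^{2S}(n_l2^{-l})^{1/2}$. Set $\gamma:=1/q-1/2>0$. By H\"older's inequality, the coefficients of $g_l$ with indices in $[2^m,2^{m+1})$ have $\ell^q$ norm
\[ \ll e^{2S}\big(2^{-2l/p}n_l\big)^{1/2}\,2^{\gamma(m-l)}\exp(-2^{m-l}). \]
Since $\sum_{j\in\Z}2^{\gamma j}\exp(-2^j)<\infty$, part (b) follows from Young's convolution inequality.

In (c), we may assume after a translation that $z_j^M>0$ for every $j$. If $B$ is the Blaschke product with zeros $z_j^M$, then $|B'(w)|\le8MS|1-w|^{-2}$ in $\D$. The derivative of $(1-w)^2B(w)$ is thus $O(1+MS)$, and so is the $\ell^1$ norm of the coefficients of this function. It remains to take $f(w)=(1-w^M)^2B(w^M)/B(0)$.
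\end{proof}

The series \eqref{S} converges if and only if the first series in \eqref{crit} and $\sum_kS(\Lambda_k)/(1+k^2)$ both converge. Corollary~\ref{cor} is therefore immediate from Theorem~\ref{main} and part (a) of the lemma.

\subsection{An estimate from equidistribution}
The Tur\'an constant is large if some measure on the points $z_j$ imitates Lebesgue measure on an arc. To show this, we use a quenching function, as in Carleman's reconstruction formula. We write $\widehat\chi(t):=\int_\RR\chi(y)e^{-ity}\,dy$.

\begin{lemma}\label{lower}
Let $\chi$ be a smooth function that is supported in $(-1,1)$ and equals $1$ on some interval. If $g(\nu)=\sum_jb_jz_j^\nu$ satisfies
\[ \big\|(g(\nu)-\widehat\chi(\nu))_{\nu=0}^\infty\big\|_{\ell^p}\le\varepsilon, \]
then $1+\tau_p(A)\gg\varepsilon^{-c}$. Here $c>0$ and the implied constant depend only on $\chi$.
\end{lemma}

\begin{proof}
We may assume that $\varepsilon\le1$. By Runge's theorem, there is a polynomial $\phi$ such that $\phi(0)=1$ and $|\phi(e^{-iy})|\le1/4$ whenever $|y|\le\pi$ and $\chi(y)\neq1$. Let $K$ be the $\ell^1$ norm of its coefficients. For an integer $L\ge0$, the power sum $g_L(\nu):=\sum_jb_j\phi(z_j)^Lz_j^\nu$, $\nu\ge0$, is within $\ell^p$ distance $\varepsilon K^L$ of the sequence
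\[ \int_{-\pi}^\pi\phi(e^{-iy})^Le^{-i\nu y}\,dy-\int_{-\pi}^\pi(1-\chi(y))\phi(e^{-iy})^Le^{-i\nu y}\,dy. \]
The first integral equals $2\pi$ for $\nu=0$ and vanishes for $\nu>0$. The second is $O(2^{-L}(1+\nu^2)^{-1})$, as two integrations by parts show. If $L$ is the integer part of $\log(1/\varepsilon)/\log(2K)$, then the $\ell^p$ distance $d$ from $g_L$ to $(2\pi,0,0,\dots)$ is $\ll\varepsilon^c$ with $c=\log2/\log(2K)$. By \eqref{turan}, we have $2\pi-d\le\tau_p(A)d$.
\end{proof}

\section{Proof of Theorem~\ref{random}}\label{proofrandom}

We set $S_k:=S(\Lambda_k)$ and denote the $k$th box of $\Lambda^\theta$ by $\Lambda_k^\theta$. By assumption, $\sum_kS_k/(1+k^2)$ converges, and so does the first series in \eqref{crit} for every $\Lambda^\theta$.

\subsection{Proof of parts (a) and (b) of Theorem~\ref{random}}
Each point of $\Lambda_k^\theta$ comes from one of the boxes $\Lambda_j$ with $|j-k|\le2$. Both $S$ and $w_p$ are monotone and subadditive, and they depend only on real parts. Hence Lemma~\ref{upper} gives
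\[ \log(1+\tau_p(\Lambda_k^\theta))\ll1+\sum_{|j-k|\le2}\big(S_j+\log(1+w_p(\Lambda_j))\big), \]
and part (b) follows from Theorem~\ref{main}. If $\theta$ moves every imaginary part to a nearest integer, then $\Lambda_k^\theta$ lies on a horizontal line. By part (c) of Lemma~\ref{upper} with $M=1$, the terms involving $w_p$ may then be omitted, and this proves part (a).

\subsection{Proof of part (c) of Theorem~\ref{random}}
Random arguments were used in a similar way for Sch\"affer's problem in \cite{GMP}; see also \cite{Bo} for random zero sets in the Dirichlet space. We will need the inequality
\begin{equation}\label{hardy}
\sum_{\nu\ge0}\Big(\sum_{l\ge1}\beta_le^{-\nu2^{-l}}\Big)^s\ll\sum_{l\ge1}2^l\beta_l^s,\qquad\beta_l\ge0,\quad1\le s<\infty.
\end{equation}
It follows from Young's convolution inequality, because $e^{-\nu2^{-l}}\ll\min(1,4^{l-m})$ when $2^m\le\nu+1<2^{m+1}$.

We fix $\chi$ as in Lemma~\ref{lower} and consider an integer $k$ such that $|k|$ is large and $w:=w_p(\Lambda_k)\ge1$. Let $\delta_j+i(k+y_j)$ be the perturbed positions of the points of $\Lambda_k$. The variables $y_j$ are independent, and each has density $1/4$ on $(-1,1)$. Given weights $c_j\ge0$ with sum $1$, we set
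\[ g(\nu):=4\sum_jc_j\chi(y_j)e^{-\nu(\delta_j+iy_j)}. \]
This is a power sum for the set $\Lambda_k^\theta-ik$. We have $\E g(\nu)=\widehat\chi(\nu)\sum_jc_je^{-\nu\delta_j}$, whence
\begin{equation}\label{bias} \|\E g-\widehat\chi\|_{\ell^p}\ll\sum_jc_j\delta_j. \end{equation}

Suppose first that $p<\infty$. We set $u_l:=2^{-2l/p}n_l$ and choose $c_j:=u_l^{q/2}/(wn_l)$ when $2^{-l}\le\delta_j<2^{1-l}$. Then $c_j\le1/w$, so the right-hand side of \eqref{bias} is at most $S_k/w$. By the Marcinkiewicz--Zygmund inequality and \eqref{hardy},
\[ \E\|g-\E g\|_{\ell^p}^p\ll\sum_{\nu\ge0}\Big(\sum_{l:\,n_l>0}\frac{u_l^q}{w^2n_l}e^{-\nu2^{-l}}\Big)^{p/2}\ll w^{-p}\sum_lu_l^{(pq-p)/2}=w^{1-p}. \]
With probability at least $1/2$, we therefore have $\|g-\E g\|_{\ell^p}\ll w^{-1/q}$.

If $p=\infty$, we choose $c_j:=1/w$, so that the right-hand side of \eqref{bias} equals $S_k/w$. Set $\nu_0:=w/\min_j\delta_j$. For $\nu>\nu_0$, we have $|g(\nu)-\E g(\nu)|\ll e^{-w}$. Hoeffding's inequality and the hypothesis on the real parts show that, with probability at least $1/2$,
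\[ \max_{\nu\le\nu_0}|g(\nu)-\E g(\nu)|\ll\Big(\frac{\log(2+\nu_0)}w\Big)^{1/2}\ll e^{\sqrt{|k|}}w^{-1/4}. \]

In either case, Lemma~\ref{lower} applies with $\varepsilon\ll(1+S_k)e^{\sqrt{|k|}}w^{-1/4}$ on an event $E_k$ of probability at least $1/2$. On this event,
\begin{equation}\label{event} \log(1+w_p(\Lambda_k))\ll\log(1+\tau_p(\Lambda_k^\theta))+S_k+\sqrt{|k|}. \end{equation}
When $w<1$, the bound \eqref{event} is trivial, and we let $E_k$ be the sure event.

The event $E_k$ depends only on the perturbations of the points of $\Lambda_k$, so the events corresponding to integers of the same parity are independent. Set $a_k:=\log(1+w_p(\Lambda_k))/(1+k^2)$, and restrict $k$ to a parity class for which $\sum a_k=\infty$. Then
\[ \E\exp\Big(-\sum_ka_k\mathbf 1_{E_k}\Big)\le\prod_k\frac{1+e^{-a_k}}2=0. \]
Thus $\sum_ka_k\mathbf 1_{E_k}=\infty$ almost surely, and part (c) follows from \eqref{event} and Theorem~\ref{main}.

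\section{Proof of Theorem~\ref{zeta}}\label{proofzeta}

\subsection{The cases decided by size}
For large $k$, we set $N:=e^k$. Then $\#\Lambda_k\asymp N$ and $S(\Lambda_k)\asymp N^{1-\alpha}$. If $\alpha<1$, part (a) of Lemma~\ref{upper} shows that $\log(1+\tau_p(\Lambda_k))\gg N^{1-\alpha}$, so $\Ex(\Lambda)$ is complete in every $X_p$. If $\alpha\ge\max(1,p/2)$, then $S(\Lambda_k)$ is bounded, and so is $w_p(\Lambda_k)$ when $p>2$. By Lemma~\ref{upper}, the constants $\tau_p(\Lambda_k)$ are bounded, and $\Ex(\Lambda)$ is incomplete in $X_p$.

\subsection{The case $1\le\alpha<p/2$}
Since $\tau_p$ increases with $p$, we may assume that $p<\infty$. We will show that Lemma~\ref{lower} applies to $\Lambda_k-ik$ with $\varepsilon$ a fixed negative power of $N$. Then $\log(1+\tau_p(\Lambda_k))\gg k$ for large $k$, and \eqref{crit} holds.

We fix positive integers $r$ and $m$ with $\alpha<r/m<p/2$ and set $Y:=N^{1/m}$ and $T:=Y^r$. Let $\chi_1$ be a smooth function that is supported on $[-1/2,1/2]$ and equals $1$ on $[-1/3,1/3]$. Let $\chi_2,\dots,\chi_m$ be smooth functions of integral $1$ supported on $[-1/(4m),1/(4m)]$. Then $\chi:=\chi_1*\cdots*\chi_m$ is as required in Lemma~\ref{lower}. We define
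\[ D_j(t):=\sum_n\frac{\chi_j(\log(n/Y))}n\Big(\frac nY\Big)^{-it},\qquad D(t):=\prod_{j=1}^mD_j(t)=\sum_nb_n\Big(\frac nN\Big)^{-it}, \]
and $\Delta:=D-\widehat\chi$. Here $b_n=0$ unless $|\log(n/N)|\le3/4$, and all these functions are bounded on $\RR$, uniformly in $k$.

We first estimate $\Delta$ on $[-T,T]$. For $|t|\le Y^{1/2}$, comparison of the sum with an integral gives $D_j(t)-\widehat\chi_j(t)=O(Y^{-1/2})$. For $Y^{1/2}\le|t|\le Y^r$, we use the classical consequence of van der Corput's estimates \cite[Chapter 8]{IK} that the sum of $n^{-it}$ over any subinterval of $[Y/2,2Y]$ is $O(Y^{1-\beta})$, where $\beta>0$ depends only on $r$. In this range, partial summation gives $D_j(t)=O(Y^{-\beta})$, while $\widehat\chi_j(t)=O(Y^{-1})$. Hence there is a $\gamma>0$ such that
\begin{equation}\label{sup} |\Delta(t)|\ll N^{-\gamma},\qquad|t|\le T. \end{equation}
The Dirichlet polynomial $D_j^r$ has length $O(T)$, and its coefficients are $O(T^{-1+\eta})$ for every $\eta>0$ by the divisor bound. By H\"older's inequality and the mean value theorem for Dirichlet polynomials \cite[Theorem 9.1]{IK},
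\[ \int_{-T}^T|D|^{2r/m}\,dt\le\prod_{j=1}^m\Big(\int_{-T}^T|D_j|^{2r}\,dt\Big)^{1/m}\ll N^\eta \]
for every $\eta>0$, and the same bound holds with $\Delta$ in place of $D$. Since $p>2r/m$, it follows from \eqref{sup} that the $L^p$ norm of $\Delta$ on $[-T,T]$ is bounded by a negative power of $N$. As $T/N^\alpha$ is a positive power of $N$, there are constants $K$ and $\gamma'>0$ such that
\begin{equation}\label{Lp} \big\|(1+|t|/N^\alpha)^{-K}\Delta(t)\big\|_{L^p(\RR)}\ll N^{-\gamma'}. \end{equation}

It remains to insert the real parts of the exponents. Let $v$ be a smooth function that is supported in $(-1,1)$ and equals $1$ on $[-3/4,3/4]$, and set $v_\nu(y):=v(y)\exp(-\nu N^{-\alpha}e^{-\alpha y})$. By Fourier inversion,
\[ g(\nu):=\sum_nb_ne^{-\nu(\lambda_n-ik)}=\int_\RR\check v_\nu(s)D(\nu+s)\,ds=\widehat{\chi v_\nu}(\nu)+\int_\RR\check v_\nu(s)\Delta(\nu+s)\,ds. \]
The $C^3$ norm of $\chi v_\nu-\chi$ is $O(\nu N^{-\alpha})$, so the first term on the right is $\widehat\chi(\nu)+O(N^{-\alpha}(1+\nu^2)^{-1})$. Repeated integration by parts gives
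\[ |\check v_\nu(s)|\ll(1+\nu/N^\alpha)^{-K}(1+|s|)^{-K-2}\le(1+|\nu+s|/N^\alpha)^{-K}(1+|s|)^{-2}. \]
By Schur's test and \eqref{Lp}, the second term has $\ell^p$ norm $O(N^{-\gamma'})$. Thus $\|g-\widehat\chi\|_{\ell^p}\ll N^{-\alpha}+N^{-\gamma'}$, and the proof of Theorem~\ref{zeta} is complete.

\subsection{A small perturbation}
Take $\alpha=2$ and, for $2^m\le n<2^{m+1}$, replace $\log n$ by a nearest multiple of $2\pi2^{-m}$. This moves $\lambda_n$ by $O(1/n)$. In the $k$th box of the new sequence, all imaginary parts are multiples of $2\pi/M$ for some integer $M\ll e^k$, and the sum of the real parts is $\ll e^{-k}$. By part (c) of Lemma~\ref{upper}, the Tur\'an constants are bounded. The new system is therefore incomplete in every $X_p$, whereas the original one is complete for $4<p\le\infty$.

\section{Concluding remarks}\label{remarks}

One might hope for a criterion of the form \eqref{crit} with a simpler quantity in place of the Tur\'an constant. Any such quantity would, however, have to be equivalent to the one we have used. Indeed, let $A_k$ be arbitrary finite subsets of $(0,1)\times(-1,1)$. By Theorem~\ref{main}, the set $\bigcup_k(A_k+4ik)$ gives a complete system exactly when $\sum_k\Phi_1(A_k)/(1+k^2)=\infty$, where $\Phi_1:=1+\log(1+\tau_p)$. Suppose that another set function $\Phi_2$, with values in $[1,\infty)$, has the same property. If $\Phi_1/\Phi_2$ were unbounded, we could choose sets $B_j$ such that $\Phi_1(B_j)\ge2^j\Phi_2(B_j)$ and the integer parts $k_j$ of $\Phi_1(B_j)^{1/2}$ are distinct. Taking $A_{k_j}=B_j$ and all other $A_k$ empty, we would get one divergent and one convergent series. By symmetry, $\Phi_2\asymp\Phi_1$.

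Two matters are not settled here. The first concerns sequences with limit points on the imaginary axis. Some box $\Lambda_k$ is then infinite, and by \eqref{dual} its Tur\'an constant is finite precisely when the points $e^{-\lambda}$, $\lambda\in\Lambda_k$, are zeros of a nontrivial power series with coefficients in $\ell^q$. Theorem~\ref{main} reduces the problem for such sequences to the quantitative study of these zero sets, for which we refer to \cite{CMR}, but it does not describe them.

The second is the evaluation of \eqref{crit} for random sequences outside the scope of Theorem~\ref{random}, that is, for $p<2$, and for $p=\infty$ without any lower bound on the real parts. By Theorem~\ref{main}, this is now a question about finite random power sums.

\end{document}
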